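\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\MCG}{Map}
\DeclareMathOperator{\PMCG}{PMap}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\genus}{genus}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Property (T) for big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

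\begin{document}

\begin{abstract}
We study Kazhdan's property (T) for the Polish group $\MCG(\Sigma)$, where $\Sigma$ is an orientable surface of infinite type, and obtain the following results.
\begin{enumerate}
\item If $\Sigma$ has zero or infinite genus and a self-similar space of ends, then $\MCG(\Sigma)$ has a Kazhdan set with two elements. The same holds for the plane minus a Cantor set.
\item For stable $\Sigma$, property (T) is equivalent to two explicit conditions on $\Sigma$ together with, in finite genus, property (T) for one mapping class group of finite type.
\item For stable $\Sigma$, properties (T) and (FH) are equivalent.
\end{enumerate}
One step of the proofs carries displacement and localization arguments of \cite{HHMRSV} from conjugacy classes to unitary representations.
\end{abstract}

\maketitle

Throughout, $\Sigma$ is a connected orientable surface of infinite type without boundary, and $\MCG(\Sigma)$ is its mapping class group with the usual Polish topology. A topological group has \emph{property (T)} if it has a compact subset $Q$, called a \emph{Kazhdan set}, with the following property for some $\varepsilon>0$: every continuous unitary representation with a unit vector that $Q$ moves by less than $\varepsilon$ has a non-zero invariant vector. It has \emph{property (FH)} if all its continuous affine isometric actions on real Hilbert spaces have fixed points. Property (T) implies (FH) \cite[Theorem 2.12.4]{BHV}, but the converse fails for Polish groups \cite{Pes}.

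Which mapping class groups have property (T)? For surfaces of finite type this is a classical problem \cite{Iva}, and here we take it up in infinite type. Some big mapping class groups virtually map onto $\Z$ \cite{APV,MR}, which excludes (T). Others are coarsely bounded \cite{MR}, which gives only (FH). The main source of large Kazhdan groups is Ibarluc\'ia's theorem on Roelcke precompact groups \cite{Iba}, but no big mapping class group is Roelcke precompact \cite{HHMRSV}. To our knowledge, none was known to have property (T). Our first result provides many.

\begin{theorem}\label{thm:selfsimilar}
Suppose that $\Sigma$ has zero or infinite genus and a self-similar space of ends, or is obtained from such a surface by deleting one point. Then $\MCG(\Sigma)$ has a Kazhdan set with two elements, with constant $\sqrt{2-\sqrt3}$. In particular, every big mapping class group with a dense conjugacy class has property (T).
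\end{theorem}

This covers the Loch Ness monster, the flute, the Cantor tree and the plane minus a Cantor set. The group of the last surface acts with unbounded orbits on a hyperbolic graph \cite{Bav}.

The main result is a classification for \emph{stable} surfaces (Definition~\ref{def:stable}). This is the class for which Bestvina, Domat and Rafi classified automatic continuity \cite{BDR}. The statement needs some vocabulary.

The \emph{type} of an end is its $\MCG(\Sigma)$-orbit. We write $t\preccurlyeq t'$ if $t'$ lies in the closure of $t$; this is the partial order of Mann and Rafi \cite{MR,MR2}. A type is \emph{perfect} if it has no isolated point, and an end is perfect if its type is. In infinite genus we add a formal type $\h$, the \emph{handle}. It is not perfect, and the types above it are the non-planar ones. A set $\cA$ of types is \emph{absorbed} if it contains a finite set of perfect types such that each member of $\cA$ is $\preccurlyeq$ one of them. The empty set is absorbed.

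For stable $\Sigma$, list the maximal ends with finite orbit, together with one maximal end from each infinite orbit. The list $x_1,\dots,x_r$ is finite. Let $D_i$ be the set of types strictly below that of $x_i$, and put $D_I=\bigcup_{i\in I}D_i$. Let $\Sigma_{g,n}$ be the surface of genus $g$ with $n$ punctures.

\begin{theorem}[Characterization of property (T)]\label{thm:main}
Let $\Sigma$ be stable, of genus $g\le\infty$, and let $n$ be the number of ends with finite orbit. The following are equivalent.
\begin{enumerate}
\item[(a)] $\MCG(\Sigma)$ has a finite Kazhdan set.
\item[(b)] $\MCG(\Sigma)$ has property (T).
\item[(c)] $\MCG(\Sigma)$ has property (FH).
\item[(d)] The three conditions below hold.
\begin{enumerate}
\item[(C1)] $D_I\cap D_{I^c}$ is absorbed for every $I\subset\{1,\dots,r\}$.
\item[(C2)] If $x_i$ is planar with finite orbit and $D_i$ is not absorbed, then $g=0$ and at most one end other than $x_i$ has its type outside $D_i$.
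\item[(C3)] If $g<\infty$, then $\MCG(\Sigma_{g,n})$ has property (T).
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
For $g\le2$, condition (C3) says that $g=0$ and $n\le3$, since the remaining groups virtually map onto $\Z$. The answer is therefore purely topological when $g\in\{0,1,2,\infty\}$. For $3\le g<\infty$ the theorem reduces the problem to the finite-type problem, which we do not address.
\end{remark}

\textbf{Method}. Hern\'andez Hern\'andez, Hru\v{s}\'ak, Morales, Randecker, Sedano and Valdez \cite{HHMRSV} view $\MCG(\Sigma)$ as the automorphism group of an ultrahomogeneous structure, and restate amalgamation properties in terms of subsurfaces. They obtain joint embeddings by moving subsurfaces towards a maximal end, and they use Dehn twists to detect what cannot be moved away. We similarly move subsurfaces attached to the boundary of a neighborhood of an end, and we use their localization argument. Disjoint joint embeddings then give orthogonal vectors in every unitary representation, and a limit construction gives a free subgroup with a spectral gap. The part of $\Sigma$ that cannot be moved away is treated with Dehn twists: the lantern relation shows that certain averages of them are commuting projections.

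Several ideas come from the representation theory of other large groups. Proving (T) through a free subgroup goes back to Bekka \cite{Bek}, Tsankov \cite{Tsa} and Evans--Tsankov \cite{ET}. Orthogonality statements similar to ours appear for the infinite braid group in \cite{GK} and for the rational Urysohn space in \cite{BJJ}. The multiplicativity of averaged operators is a form of Olshanski's semigroup method \cite{Ols}. The necessity of (C1) uses the shift and limit-type obstructions of \cite{APV,MR}, and absorbed sets are close to the telescoping ends of \cite{BDR}.

\textbf{Plan of the article}. Section~\ref{sec:background} fixes notation. Theorem~\ref{thm:selfsimilar} is proved in Section~\ref{sec:stable}. In Theorem~\ref{thm:main}, the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) hold for all topological groups. We prove (d)$\Rightarrow$(a) in Section~\ref{sec:positive} and (c)$\Rightarrow$(d) in Section~\ref{sec:negative}. Section~\ref{sec:questions} contains consequences and questions.

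\section{Background}\label{sec:background}

\subsection{Pieces and ends}
A \emph{piece} is a connected orientable surface whose boundary is one circle. Pieces inside a surface are understood to be closed subsets. We write $E(P)$ for the space of ends of $P$, with the non-planar ends marked. A piece is a \emph{neighborhood} of an end $x$ if $x\in E(P)$, and is \emph{away from} $x$ otherwise. The boundary connected sum of pieces is $P+Q$. If $Q\subset P$, then $P-Q$ is obtained from $P$ by replacing $Q$ with a disc, so that $P\cong(P-Q)+Q$.

We use the classification of surfaces \cite{Ric} in the following form. Suppose that two connected oriented surfaces with compact boundary have the same genus. Then any homeomorphism of their marked end spaces, together with any orientation-preserving homeomorphism of their boundaries, is induced by a homeomorphism of the surfaces.

\begin{definition}\label{def:stable}
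A neighborhood $X$ of an end $x$ is \emph{stable} if every neighborhood $X'\subset X$ of $x$ is homeomorphic to $X$ by a map fixing $x$. The surface $\Sigma$ is \emph{stable} if each end has a stable neighborhood.
\end{definition}

\begin{remark}\label{rem:MR}
In \cite{MR} one asks instead that every neighborhood of $x$ in $E(X)$ contain a clopen copy of $E(X)$. This is equivalent when $X$ has zero or infinite genus. Indeed, let $C\subset E(X)\setminus\{x\}$ be clopen and let $f$ embed $E(X)$ near $x$. If $f(x)=x$, then $f(C)$ misses $x$. Otherwise, precompose $f$ with an embedding into a neighborhood of $x$ whose $f$-image misses $x$. Thus $C$ has disjoint copies converging to $x$, and shifting along them gives $E(X)\setminus C\cong E(X)$, fixing $x$.
\end{remark}

We say that a type \emph{accumulates} at $z$ if $z$ is a limit of ends of this type other than $z$. We use the same word for the ends of that type.

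\begin{lemma}\label{lem:ends}
\begin{enumerate}
\item Let $X$ be a stable neighborhood of $x$ and $Q\subset X$ a piece away from $x$. Then $X+Q\cong X$, fixing $x$, and every neighborhood of $x$ contains a copy of $Q$ away from $x$.
\item Let $W$ be a sum of stable neighborhoods of ends $z_1,\dots,z_k$. Let $Q$ be a piece each of whose ends accumulates at some $z_j$, and suppose that $Q$ is planar if $W$ is. Then $W+Q\cong W$, fixing the $z_j$.
\item If $\Sigma$ is stable, every clopen set of ends is a finite disjoint union of end sets of stable neighborhoods. There are countably many types.
\item If $\Sigma$ is stable, then $\Sigma=K\cup X_1\cup\dots\cup X_r$, where $K$ is compact and connected with $r$ boundary circles, and the $X_i$ are disjoint stable neighborhoods of maximal ends $x_i$. The maximal ends in $X_i$ have the type of $x_i$. If $x_i$ is not perfect, it is the only one. If $x_i$ is perfect, its type occurs in no other $X_j$.
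\end{enumerate}
\end{lemma}

\begin{proof}
These facts are essentially in \cite[Section 4]{MR}. Statement (1) follows from the definition, since $X-Q$ is homeomorphic to a neighborhood of $x$ in $X$. For (2), compactness lets us write $Q$ as a finite sum of handles and small pieces, each of which has a copy near some $z_j$ and away from it. Now apply (1).

For (3), cover the set by the end sets of finitely many stable neighborhoods with distinct centers, all contained in it. Remove from each a small neighborhood of the other centers, and then make the sets disjoint. Each still contains its center. The type of an end is the largest type in its stable neighborhood, and there are countably many clopen sets, so there are countably many types.

By (3), $\Sigma$ is the union of a compact surface and finitely many disjoint stable neighborhoods. If the center of one accumulates at the center of another, (2) lets us discard the first without changing $\Sigma$ up to homeomorphism. When this is no longer possible we have (4), because every end of $X_i$ other than $x_i$ accumulates at $x_i$.
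\end{proof}

For stable $\Sigma$ we fix such a decomposition. The ends $x_1,\dots,x_r$ form a list as in the introduction, and the ends with finite orbit are exactly the non-perfect $x_i$. A compact connected subsurface $A$ is \emph{admissible} if its interior contains $K$ and its complementary components are non-compact pieces of zero or infinite genus. We call these components the \emph{holes} of $A$. Admissible subsurfaces exhaust $\Sigma$.

\subsection{Mapping class groups}\label{ssec:mcg}
Mapping classes fix the boundary pointwise. The classes that are the identity on a given compact subsurface form an open subgroup, and these subgroups form a basis at $1$. For stable $\Sigma$ we use the following subgroups of $G=\MCG(\Sigma)$:
\begin{itemize}
\item $V_i$ is the image of $\MCG(X_i)$, and $V=V_1\cdots V_r$ is the open subgroup of classes that are the identity on $K$;
\item $G_c$ is the normal subgroup of compactly supported classes, and $G_0=G_cV$;
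\item $G_1\supset G_0$ is the open subgroup of finite index that fixes every non-perfect $x_i$.
\end{itemize}
Note that $G_1$ preserves the set of maximal ends of each $X_i$.

\textbf{Transfers}. Let $Q\subset X_i$ be a piece without maximal ends such that $X_j+Q\cong X_j$, fixing $x_j$, where $j\neq i$. Remove from $X_i$ a regular neighborhood of $Q$ and of an arc from $Q$ to $\partial X_i$, and join $Q$ to $X_j$ by a band. The new pieces are homeomorphic to the old ones, and their complement is homeomorphic to $K$. So they are the images of $X_1,\dots,X_r$ under some element of $G_1$. We call it a \emph{transfer} of $Q$ from $X_i$ to $X_j$.

\textbf{Flux}. Put $X_I=\bigcup_{i\in I}X_i$. If $f\in G_1$ preserves the set of non-planar ends of $X_I$, let
\[
\varphi_I(f)=\genus(A\cap fX_I)-\genus(A\cap X_I),
\]
where $A$ is admissible and contains $fK$ in its interior. A non-planar hole of $A$ lies in $X_I$ exactly when it lies in $fX_I$. Hence $\varphi_I(f)$ does not depend on $A$, and $\varphi_I$ is a homomorphism vanishing on $V$. We write $\varphi_i$ for $\varphi_{\{i\}}$.

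\textbf{Pushing}. Cut a surface along a curve $c$ and cap one side with a disc. Dragging this disc around loops gives the \emph{pushing subgroup} of that side of $c$. The class associated with a loop is well defined up to powers of the Dehn twist $T_c$, which is central in this subgroup. We need two facts about a compact surface $A$ \cite[Chapters 3 and 4]{FM}.
\begin{itemize}
\item[(P1)] Cap some boundary circles with discs and some with once-punctured discs. The kernel of the induced map on $\MCG(A)$ is generated by the pushing subgroups of the former and the twists about the latter. This is the iterated Birman sequence.
\item[(P2)] If $A$ has genus at least $2$, then $\MCG(A)$ is generated by twists about non-separating curves. Any two such curves are joined by a sequence of curves in which consecutive terms cross exactly once.
\end{itemize}

\subsection{Unitary representations}
All unitary representations $(\pi,\cH)$ are strongly continuous. For a subgroup $L$, let $p_L$ be the orthogonal projection onto the space $\cH^L$ of $L$-fixed vectors. The vector $p_L\xi$ lies in the closed convex hull of $\pi(L)\xi$. In particular, for the groups above, the vectors fixed by some open subgroup are dense.

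Call $L\le G$ \emph{controlled} if there are a finite set $F\subset G$ and a constant $C$ such that
\[
\|\xi-p_L\xi\|\le C\max_{f\in F}\|\pi(f)\xi-\xi\|
\]
for every representation of $G$ and every vector $\xi$. If $G$ is controlled, it has a finite Kazhdan set. Subgroups of controlled groups are controlled.

\begin{lemma}\label{lem:control}
Let $L$ be controlled.
\begin{enumerate}
\item If $L'$ is controlled and normalizes $L$, then $LL'$ is controlled.
\item If $L$ is normal in $L'$ and $L'/L$ has property (T) as a discrete group, then $L'$ is controlled.
\item If $G=(LF)^k$ for some finite $F$ and some $k$, then $G$ is controlled.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the projections $p_L$ and $p_{L'}$ commute. In (2), apply property (T) to the representation of $L'/L$ on $\cH^L$. In (3), the triangle inequality bounds $\sup_{f\in G}\|\pi(f)\xi-\xi\|$, and this supremum is at least $\|\xi-p_G\xi\|$.
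\end{proof}

\section{Stable neighborhoods}\label{sec:stable}

In this section $X$ is a stable neighborhood of an end $x$. No assumption is made on its other ends. We write $M=\MCG(X)$, and $M_x$ for the stabilizer of $x$. Our goal is the following.

\begin{theorem}\label{thm:piece}
There are $a,b\in M$ such that, for every representation of $M$ and every vector $\xi$,
\[
\max\bigl(\|\pi(a)\xi-\xi\|,\|\pi(b)\xi-\xi\|\bigr)\ge\sqrt{2-\sqrt3}\;\|\xi-p_M\xi\|.
\]
\end{theorem}

\subsection{From joint embeddings to orthogonality}
Fix $*\in\partial X$, and orient the interval $J=\partial X\setminus\{*\}$ from left to right. The increasing homeomorphisms of $J$ form a contractible group. So $M$ is also the group of orientation-preserving homeomorphisms of $X$ fixing $*$, modulo isotopies fixing $*$.

A \emph{summand} is a piece $P\subset X$ away from $x$ that meets $\partial X$ in one closed subinterval of $J$. For a summand, or a finite family $\cS$ of disjoint summands, $M(P)$ and $M(\cS)$ denote the groups of classes that are the identity on them. The first part of the next lemma is the ultrahomogeneity that we need. The second is the localization argument of \cite{HHMRSV}.

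\begin{lemma}\label{lem:homog}
\begin{enumerate}
\item Let $(P_i)_{i\le k}$ and $(P_i')_{i\le k}$ be families of disjoint summands, each listed from left to right. Any orientation-preserving homeomorphisms $P_i\to P_i'$ that match the intervals in $J$ extend simultaneously to an element of $M_x$.
\item The classes that are the identity on some neighborhood of $x$ are dense in $M_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the closures of the two complements are neighborhoods of $x$. They are therefore homeomorphic by a map that fixes $x$ and has prescribed boundary values.

For (2), let $f\in M_x$, let $X'$ be a small neighborhood of $x$, and put $Q=X-X'\cong X-fX'$. Choose a neighborhood $Y\subset X'\cap fX'$, and then a neighborhood $X''\subset Y$ with $Y-X''\cong Q$. Then
\[
X'-X''\cong (X'-Y)+Q\cong X-Y\cong(fX'-Y)+Q\cong fX'-X''.
\]
Hence some homeomorphism $f'$ agrees with $f$ outside $X'$ and is the identity on $X''$. The class $f^{-1}f'$ is supported in $X'$, so it tends to $1$ as $X'$ shrinks.
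\end{proof}

\begin{proposition}[Orthogonality]\label{prop:indep}
Let $P,P'$ be disjoint summands. If $\xi$ is fixed by $M(P)$ and $\eta$ is fixed by $M(P')$, then $\langle\xi,\eta\rangle=\langle p_M\xi,p_M\eta\rangle$.
\end{proposition}

\begin{proof}
A \emph{placement} is an orientation-preserving homeomorphism $s$ from $P'$ onto a summand, matching the intervals in $J$. Put $\eta_s=\pi(f)\eta$, where $f\in M$ extends $s$. This depends only on the isotopy class of $s$, and $f$ can be taken in $M_x$.

By Lemma~\ref{lem:homog}(1), the number $c=\langle\eta_s,\eta_t\rangle$ is the same for all disjoint placements with $s$ to the left of $t$. A \emph{row} is a sequence of disjoint placements whose intervals are monotone in $J$. Along any row, the vectors $\eta_{s_k}$ therefore converge weakly, and the limit has squared norm $c$ or $\bar c$.\footnote{The sequence is bounded and has constant inner product with each $\eta_{s_l}$ from some point on, so it has only one weak accumulation point.} Thus $c$ is real, and the order of $s$ and $t$ does not matter.

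\emph{Step 1: some row has an $M_x$-fixed limit.} Choose neighborhoods $X=X^0\supset X^1\supset\cdots$ shrinking to $x$, with a copy $Q_k$ of $P'$ between $\partial X^{k-1}$ and $\partial X^k$. Choose a ray $\rho$ from $J$ to $x$ that avoids the $Q_k$ and crosses each $\partial X^k$ once. Join the $Q_k$ to $J$ by disjoint bands running along one side of $\rho$. This gives a row $(s_k)$, with limit $\zeta$.

Fix $m$, and let $Y$ be the closure of $X\setminus X^m$. Let $\beta\subset Y$ be any arc with the same endpoints as $\rho\cap Y$. For $k>m$, reroute the band of $s_k$ along $\beta$. We get a row $(s_k^\beta)$, with limit $\zeta_\beta$. If $\beta$ and $\beta'$ have disjoint interiors, then $s_k^\beta$ and $s_l^{\beta'}$ can be made disjoint, either for all $k<l$ or for all $k>l$. Which case occurs depends on the side from which $\beta'$ arrives at $\partial X^m$. In both cases
\[
\langle\zeta_\beta,\zeta_{\beta'}\rangle=c=\|\zeta_\beta\|^2=\|\zeta_{\beta'}\|^2,
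\]
so $\zeta_\beta=\zeta_{\beta'}$. Surgery at a first intersection point joins any two arcs by a finite sequence in which consecutive arcs have disjoint interiors. Hence $\zeta_\beta=\zeta$ for all $\beta$. If $f$ is the identity on $X^m$, then $\pi(f)\zeta=\zeta_{f(\rho\cap Y)}=\zeta$. By Lemma~\ref{lem:homog}(2), $\zeta$ is fixed by $M_x$.

\emph{Step 2: every row has limit $p_M\eta$.} We have $p_{M_x}\eta_s=p_{M_x}\eta$ for all $s$. So the limit $\zeta'$ of any row satisfies $p_{M_x}\zeta'=\zeta$. Since $\|\zeta'\|=\|\zeta\|$, we get $\zeta'=\zeta$. If $f\in M$ moves $x$, the maps $fs_k$ form a row for large $k$, so $\pi(f)\zeta=\zeta$. Thus $\zeta$ is fixed by $M$, and $\zeta=p_M\eta$.

Finally, choose a row $(s_k)$ disjoint from $P$ and on the same side of $P$ as $P'$. Each $s_k$ extends to an element of $M(P)$. Therefore $\langle\xi,\eta\rangle=\langle\xi,\eta_{s_k}\rangle$, which tends to $\langle\xi,p_M\eta\rangle$.
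\end{proof}

The two summands may be replaced by interleaved families.

\begin{corollary}\label{cor:indep}
Let $\cS\sqcup\cT$ be a finite family of disjoint summands. If $\xi$ is fixed by $M(\cS)$ and $\eta$ by $M(\cT)$, then $\langle\xi,\eta\rangle=\langle\xi,p_M\eta\rangle$.
\end{corollary}

\begin{proof}
Take $P\in\cT$ and put $\cT'=\cT\setminus\{P\}$. The closure $X'$ of $X\setminus\bigcup\cT'$ is a stable neighborhood of $x$, and $\MCG(X')$ maps onto $M(\cT')$. The members of $\cS$ can be joined along $\partial X'$ into one summand of $X'$ disjoint from $P$. Proposition~\ref{prop:indep}, applied to $X'$, gives $\langle\xi,\eta\rangle=\langle\xi,p_{M(\cT')}\eta\rangle$. Now induct on $|\cT|$.
\end{proof}

\subsection{A free group permuting summands}
Let $\Lambda$ be the free group of rank two. It acts on $\Omega=\Lambda\times\N$ by left multiplication on the first factor. Since $\Lambda$ is left-orderable, $\Omega$ has an invariant linear order. Given summands $P_\omega$ and a set $S\subset\Omega$, we write $M(S)$ for $M(\{P_\omega:\omega\in S\})$.

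\begin{lemma}\label{lem:free}
There are disjoint summands $(P_\omega)_{\omega\in\Omega}$ and a homomorphism $\theta\colon\Lambda\to M$ with the following properties.
\begin{enumerate}
\item Every neighborhood of $1$ in $M$ contains $M(S)$ for some finite $S$.
\item If $S$ is finite and $\xi$ is fixed by $M(S)$, then $\pi(\theta(w))\xi$ is fixed by $M(wS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a countably infinite family of pieces $C_j$, define $\bigoplus C_j$ as follows. Take a disc punctured at its center, choose one subdisc in each of a sequence of concentric annuli shrinking to the center, and replace the subdiscs by the $C_j$. By classification, the result does not change if we reindex the family or split its terms into sums of two pieces.

A nested sequence of neighborhoods of $x$ gives $X\cong\bigoplus_{k\in\N}B_k$ for certain pieces $B_k$. Put $B_{(w,k)}=B_k$ and $B=\bigoplus_{\omega\in\Omega}B_\omega$. By Lemma~\ref{lem:ends}(1), a second nested sequence gives $X\cong\bigoplus_{\omega}(B_\omega+C_\omega)$ for some pieces $C_\omega$. Merging this family with $(B_\omega)$ changes nothing, because each $B_k$ already occurs infinitely often. For the same reason, merging $(B_k)$ with $(B_\omega)$ gives $B$. Hence $X\cong B$, with $x$ at the center.

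Choose disjoint closed intervals $J_\omega\subset J$ arranged in the order of $\Omega$. Working inwards, join each $B_\omega$ to $J_\omega$ by a band that avoids the other pieces and the earlier bands and goes no deeper than the annulus of $B_\omega$. This defines $P_\omega$. The complement of the first $k$ summands is isotopic to the complement of the first $k$ annuli, which proves (1).

Identify all the $P_{(w,k)}$ with $B_k$. By Lemma~\ref{lem:homog}(1), for finite $S$ some $f_{w,S}\in M$ maps $P_\omega$ to $P_{w\omega}$ for all $\omega\in S$, respecting these identifications. If $S\subset S'$, then
\[
f_{w,S}^{-1}f_{w,S'}\in M(S)\qquad\text{and}\qquad f_{w,S'}f_{w,S}^{-1}\in M(wS).
\]
So, as $S$ increases, $(f_{w,S})$ is Cauchy for the two-sided uniformity. Since $M$ is Polish, it has a limit $\theta(w)$. The relations $f_{w,w'S}f_{w',S}\in f_{ww',S}M(S)$ show that $\theta$ is a homomorphism. For $\xi$ as in (2), we have $\pi(\theta(w))\xi=\pi(f_{w,S})\xi$, and this vector is fixed by $M(wS)$.
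\end{proof}

\subsection{Proofs of Theorems~\ref{thm:piece} and~\ref{thm:selfsimilar}}

\begin{proof}[Proof of Theorem~\ref{thm:piece}]
We may assume $\cH^M=0$. Let $a,b$ be the images under $\theta$ of a basis of $\Lambda$. Let $\mu$ be the uniform measure on this basis and its inverses, and let $T=\sum_w\mu(w)\pi(\theta(w))$.

Suppose that $\xi$ is fixed by $M(S)$ with $S$ finite; such vectors are dense. By Corollary~\ref{cor:indep}, the function $\phi(w)=\langle\pi(\theta(w))\xi,\xi\rangle$ vanishes whenever $wS\cap S=\emptyset$, so it has finite support. Kesten's computation of the spectral radius \cite{Kes} gives
\[
\langle T^{2k}\xi,\xi\rangle\le\|\phi\|_2\,\|\mu^{*2k}\|_2\le\|\phi\|_2\,(\sqrt3/2)^{2k}\qquad\text{for all }k.
\]
The spectral measure of $T$ at $\xi$ is therefore supported in $[-\sqrt3/2,\sqrt3/2]$. By density, $\|T\|\le\sqrt3/2$. For every vector $\xi$ we conclude that
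\[
\tfrac12\bigl(\|\pi(a)\xi-\xi\|^2+\|\pi(b)\xi-\xi\|^2\bigr)=2\|\xi\|^2-2\langle T\xi,\xi\rangle\ge(2-\sqrt3)\|\xi\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selfsimilar}]
Suppose that $\Sigma$ has zero or infinite genus and that its ends are self-similar. This means that in every finite clopen partition of $E(\Sigma)$, some part contains a clopen copy of $E(\Sigma)$. By compactness there is an end $x$ all of whose neighborhoods contain such a copy. By Remark~\ref{rem:MR}, the complement $X$ of an open disc in $\Sigma$ is a stable neighborhood of $x$. Since $\MCG(X)$ maps continuously onto $\MCG(\Sigma)$, Theorem~\ref{thm:piece} applies.

Now delete a point from the disc. If $\Sigma$ has a puncture, the new surface is homeomorphic to $\Sigma$. Otherwise the new puncture is the only one, so $\MCG(X)$ also maps onto the new mapping class group.

Finally, suppose that $\MCG(\Sigma)$ has a dense conjugacy class. Then $\Sigma$ has a unique maximal end and no non-displaceable subsurface of finite type \cite{HHMRSV,LV}. Its genus is therefore zero or infinite, and its ends are self-similar by \cite[Proposition 4.8]{MR}.
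\end{proof}

\section{Groups with property (T)}\label{sec:positive}

From now on $\Sigma$ is stable. By Theorem~\ref{thm:piece} and Lemma~\ref{lem:control}(1), the open subgroup $V$ is controlled. We pass from $V$ to $G_0$ by a Dehn twist argument, and from $G_0$ to $G$ by transfers.

\subsection{Doubling loops}
Choose an interval $J_i\subset\partial X_i$ as in Section~\ref{sec:stable}. It serves as the base point both for $X_i$ and for the closure $S_i$ of $\Sigma\setminus X_i$. A \emph{simple loop} is an embedded proper arc with endpoints in $J_i$. We use the same letter for the associated closed curve, and we orient simple loops of $X_i$ from left to right.

\begin{definition}
A simple loop $d$ in $X_i$ is \emph{doubling} if $d=d'd''$, where $d',d''\in V_i\cdot d$ lie in disjoint summands, with $d'$ on the left. The piece $X_i$ is \emph{divisible} if it has a doubling loop $d_i$ such that $V_i\cdot d_i$ and the boundary loop generate $\pi_1(X_i)$.
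\end{definition}

\begin{lemma}\label{lem:divisible}
If $x_i$ is non-planar, or $x_i$ is perfect, or $D_i$ is absorbed, then $X_i$ is divisible. In the non-planar case, $d_i$ can be taken non-separating. In the planar case, it can be chosen with the following property: if $q$ is the loop around a summand, then $qd'\in V_i\cdot d_i$ for some $d'\in V_i\cdot d_i$ lying in a disjoint summand on its right.
\end{lemma}

\begin{proof}
If $x_i$ is non-planar, the non-separating simple loops form one $V_i$-orbit and generate $\pi_1(X_i)$. The product of two of them in disjoint summands is again non-separating.

Suppose that $x_i$ is planar. If it is perfect, put $W=X_i$. Otherwise, let $W$ be a sum of stable neighborhoods of finitely many perfect types that dominate $D_i$ and belong to it. By Lemma~\ref{lem:ends}, $W$ occurs as a summand of $X_i$, and $Q+W\cong W$ for every summand $Q$. In particular $W+W\cong W$. By Lemma~\ref{lem:homog}(1), the loops around summands homeomorphic to $W$ form one $V_i$-orbit. Take $d_i$ in this orbit. It is doubling and has the stated property. Since $X_i$ is planar, the boundary loop and the loops around summands generate $\pi_1(X_i)$.
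\end{proof}

Let $q$ be a simple loop in $X_i$. The union of $S_i$ with a regular neighborhood of $q$ in $X_i$ is a copy of $S_i$ with one more boundary circle, namely the curve $q$. Pushing this circle defines classes $\Push_q(\gamma)\in G$ for $\gamma\in\pi_1(S_i)$. They are well defined up to powers of $T_q\in V_i$. With a suitable convention for products, they depend multiplicatively on $\gamma$, up to the same ambiguity.

\begin{lemma}[Lantern trick]\label{lem:lantern}
Let $q,q'$ be simple loops in disjoint summands of $X_i$, with $q$ on the left, and let $\gamma$ be a simple loop in $S_i$. After possibly exchanging the two middle factors,
\[
\Push_{qq'}(\gamma)\in V_i\,\Push_q(\gamma)\Push_{q'}(\gamma)\,V_i.
\]
\end{lemma}

\begin{proof}
A regular neighborhood of $\gamma\cup q\cup q'$, joined along $J_i$, is a four-holed sphere. Write $\gamma q$, $\gamma q'$ and $\gamma qq'$ for the curves in it that surround the indicated holes. Up to powers of $T_q$ we have $\Push_q(\gamma)=(T_{\gamma q}T_\gamma^{-1})^{\pm1}$. The same formula holds for $q'$ and $qq'$, with the same sign. For one order of the factors on the left, the lantern relation \cite[Section 5.1]{FM} reads
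\[
(T_{\gamma q}T_\gamma^{-1})(T_{\gamma q'}T_\gamma^{-1})=(T_{\gamma qq'}T_\gamma^{-1})\,T_qT_{q'}T_{qq'}^{-1}.
\]
The last three twists lie in $V_i$.
\end{proof}

\subsection{Commuting projections}
In this subsection all the $X_j$ are divisible. Fix $i$ and a representation of $G$. Put $d=d_i$ and $p=p_{V_i}$. For $\gamma\in\pi_1(S_i)$, define
\[
s_\gamma=\pi(\Push_d(\gamma)),\qquad e_\gamma=p\,s_\gamma\,p.
\]
We regard $e_\gamma$ as an operator on $\cH^{V_i}$. It does not change if $d$ is replaced by another loop of its $V_i$-orbit. Since $s_\gamma$ is unitary, a vector of $\cH^{V_i}$ is fixed by $e_\gamma$ exactly when it is fixed by $s_\gamma$.

\begin{lemma}\label{lem:proj}
\begin{enumerate}
\item If $\gamma$ is simple, then $e_\gamma$ is an orthogonal projection, and $e_{\gamma^{-1}}=e_\gamma$.
\item If $\gamma$, $\delta$ and $\gamma\delta$ are simple, then $e_\gamma$ and $e_\delta$ commute, and
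\begin{equation}\label{eq:triple}
1-e_{\gamma\delta}\ge e_\gamma+e_\delta-2e_\gamma e_\delta .
\end{equation}
\item The projections associated with two disjoint simple loops commute.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $d=d'd''$, with $d'$ and $d''$ in disjoint summands $P'$ and $P''$. The class $\Push_{d'}(\gamma)$ is supported in $S_i\cup P'$, so it commutes with the elements of $V_i$ that are the identity on $P'$. The same holds for $P''$. For $\xi,\eta\in\cH^{V_i}$, Proposition~\ref{prop:indep} therefore gives
\[
\bigl\langle\pi(\Push_{d''}(\gamma))\xi,\;\pi(\Push_{d'}(\gamma))^{-1}\eta\bigr\rangle=\langle e_\gamma\xi,e_\gamma^*\eta\rangle ,
\]
and likewise with $d'$ and $d''$ exchanged. By Lemma~\ref{lem:lantern}, $e_\gamma=e_\gamma^2$. An idempotent contraction is an orthogonal projection, and $e_{\gamma^{-1}}=e_\gamma^*$.

(2) Put $a=e_\gamma$, $b=e_\delta$ and $c=e_{\gamma\delta}=p\,s_\gamma s_\delta\,p$. From $s_\delta b=b$ and $as_\gamma=a$ we get $cb=ab=ac$. So every vector in the range of $ab$ is fixed by $s_\gamma$ and by $s_{\gamma\delta}$, and hence by $s_\delta$. Thus $ab=bab$ is self-adjoint, so $a$ and $b$ commute. It follows that $c$ annihilates the mutually orthogonal projections $a-ab$ and $b-ab$. This gives \eqref{eq:triple}.

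(3) Among the four endpoints on $J_i$, some two are adjacent and belong to different loops. Joining them shows that a product of the two loops, suitably oriented, is simple. Apply (2).
\end{proof}

Define
\[
L_i=\bigl\langle V_i,\ \Push_{d_i}(\gamma):\gamma\in\pi_1(S_i)\bigr\rangle .
\]
Conjugating by $V_i$ shows that $L_i$ contains $\Push_q(\gamma)$ for all $q\in V_i\cdot d_i$.

\begin{proposition}\label{prop:gap}
If all the $X_j$ are divisible, then each $L_i$ is controlled.
\end{proposition}

\begin{proof}
Since $V$ is controlled, it is enough to estimate $\|\xi-p_{L_i}\xi\|$ for $\xi\in\cH^V$. Join $J_i$ to the other $J_j$ by disjoint bands in $K$. In this way we view loops of $X_j$ as loops of $S_i$. Choose $2\genus(K)$ disjoint simple loops in $K$ that avoid the bands and account for the handles of $K$. Let $\Gamma$ consist of these loops and the boundary loops of the $X_j$, $j\ne i$. Then $\pi_1(S_i)$ is generated by $\Gamma$ and the orbits $V_j\cdot d_j$.

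Fix $j\ne i$, and write $\delta=d_j=\delta'\delta''$ as in the definition of a doubling loop. The group $V_j$ preserves $\cH^{V_i}$, and $\pi(v)e_\gamma\pi(v)^{-1}=e_{v\gamma}$ for $v\in V_j$. So $e_\delta$, $e_{\delta'}$ and $e_{\delta''}$ have the same compression $u$ to $\cH^{V_iV_j}$, and $0\le u\le1$.

If $\eta\in\cH^{V_iV_j}$, then $e_{\delta'}\eta$ is fixed by the elements of $V_j$ that are the identity on the summand containing $\delta'$. The same holds for $\delta''$. Proposition~\ref{prop:indep}, now applied to $X_j$, shows that the compression of $e_{\delta'}e_{\delta''}$ is $u^2$. Compressing \eqref{eq:triple}, we obtain
\[
(1-u)(1-2u)\ge0 .
\]
The spectrum of $u$ therefore lies in $[0,\frac12]\cup\{1\}$.

Let $\xi_0$ be the projection of $\xi$ to $\ker(1-u)$. Then
\[
\|\xi-\xi_0\|^2\le2\langle(1-u)\xi,\xi\rangle=\|\xi-s_\delta\xi\|^2 .
\]
The vector $\xi_0$ is fixed by $e_\delta$ and by $V_j$, hence by $e_{v\delta}$ for all $v\in V_j$. Let $f_j$ be the projection of $\cH^{V_i}$ onto the intersection of the ranges of the $e_{v\delta}$. We have shown that $\|\xi-f_j\xi\|\le\|\xi-s_{d_j}\xi\|$. For $\gamma\in\Gamma$ we also have $\|\xi-e_\gamma\xi\|\le\|\xi-s_\gamma\xi\|$.

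Consider the finitely many projections $f_j$ ($j\neq i$) and $e_\gamma$ ($\gamma\in\Gamma$). Loops used in the definitions of two different ones can be made disjoint, so these projections commute by Lemma~\ref{lem:proj}(3). The range of their product is fixed by $L_i$. Hence
\[
\|\xi-p_{L_i}\xi\|\le\sum_{j\ne i}\|\xi-s_{d_j}\xi\|+\sum_{\gamma\in\Gamma}\|\xi-s_\gamma\xi\|.\qedhere
\]
\end{proof}

\subsection{Generation}

\begin{lemma}\label{lem:G0}
Suppose that $d_j$ is chosen as in Lemma~\ref{lem:divisible} for every $j$, and that (C3) holds. Then $G_0$ is controlled.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:control}(1), it suffices to show that $G_c$ is controlled. We use the following consequence of van Kampen's theorem. For a simple loop $q$ in $X_i$, the pushing subgroup in $\Sigma$ of the side of $q$ facing $J_i$ is generated by elements of $V_i$ and the classes $\Push_q(\gamma)$ with $\gamma$ simple.

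\emph{Infinite genus.} Choose $i$ with $x_i$ non-planar. We show that $G_c\subset L_i$. By the observation above, $L_i$ contains the pushing subgroup of one side of the non-separating curve $d_i$. After cutting along $d_i$, a curve that crosses it once becomes an arc between the two new boundary circles. Given two such arcs, we can push the chosen circle along the first and back along the second. So the pushing subgroup acts transitively on the curves that cross $d_i$ once.

One of these curves lies in $X_i$ and belongs to $V_i\cdot d_i$. Hence all of them belong to the orbit $L_i\cdot d_i$. By equivariance, this orbit contains every curve that crosses one of its members once. By (P2), it contains all non-separating curves. Since $T_{d_i}\in L_i$, a second use of (P2) gives $G_c\subset L_i$.

\emph{Finite genus.} Now every $X_i$ is planar. Let $Q$ be a piece in the interior of $X_i$, away from $x_i$. Join it to $J_i$, and let $q$ be the loop around the resulting summand. Lemmas~\ref{lem:divisible} and~\ref{lem:lantern} give $\Push_q(\gamma)\in L_i$ for all simple $\gamma$. So $L_i$ contains the pushing subgroup of $Q$.

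If $x_i$ is perfect, the same holds for a neighborhood $Q$ of $x_i$ that misses another maximal end $y$ of $X_i$. Indeed, an element of $V_i$ that exchanges $x_i$ and $y$ moves $Q$ away from $x_i$.

Consider admissible subsurfaces $A$ so large that, for each perfect $x_i$, the hole containing $x_i$ is of this kind. Form $A^i$ by replacing the holes of $A$ in $X_i$ with discs, except that a hole containing a non-perfect $x_i$ is replaced with a once-punctured disc. Let $N_i(A)$ be the image in $G$ of the kernel of $\MCG(A)\to\MCG(A^i)$. These groups increase with $A$, and their union $N_i$ is normal in $G_c$. By (P1) and the two preceding paragraphs, $N_i\subset L_i$. So $N=N_1\cdots N_r$ is controlled, by Proposition~\ref{prop:gap} and Lemma~\ref{lem:control}(1).

Filling in all ends with infinite orbit defines a surjection from $G_c$ to the pure mapping class group $\PMCG(\Sigma_{g,n})$. By (P1), its kernel lies in $N$. By (C3), the quotient $G_c/N$ has property (T). Lemma~\ref{lem:control}(2) finishes the proof.
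\end{proof}

\begin{lemma}\label{lem:transfer}
If (C1) holds, then $G=(G_0F)^k$ for some finite set $F$ and some $k$.
\end{lemma}

\begin{proof}
Choose a finite set $Z$ of perfect types such that, for every $I$, each member of $D_I\cap D_{I^c}$ is $\preccurlyeq$ a member of $Z\cap D_I\cap D_{I^c}$. For $i\ne j$, put $Z_{ij}=Z\cap D_i\cap D_j$. Let $W_{ij}$ be a sum of stable neighborhoods of the types in $Z_{ij}$. Fix a transfer $\tau_{ij}$ of a copy of $W_{ij}$ from $X_i$ to $X_j$, and let $F_0$ consist of $1$ and the $\tau_{ij}$. The group $V_i$ is transitive on the copies of $W_{ij}$ in the interior of $X_i$. So each copy can be transferred by an element of $VF_0$.

Let $Q\subset X_i$ be a piece with $Q+W_{ij}\cong W_{ij}$. Join $Q$ to a disjoint copy of $W_{ij}$, transfer the sum to $X_j$, and transfer that copy back. We obtain $\sigma\in(VF_0)^2$ which has the same effect on ends and genus as a transfer of $Q$. For $f\in G_1$, replacing $f$ with $f\sigma$ moves the ends and the genus of $fQ$ from $fX_i$ to $fX_j$. Call this a \emph{move}.

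For a non-maximal type $t$, consider the graph on $\{i:t\in D_i\}$ in which $i$ and $j$ are adjacent if $t\preccurlyeq z$ for some $z\in Z_{ij}$. This graph is connected. Otherwise, let $I$ be a component. Then $t\in D_I\cap D_{I^c}$, so $t\preccurlyeq z$ for some $z\in Z_{ij}$ with $i\in I$ and $j\notin I$. This is an edge leaving $I$, a contradiction.

Let $f\in G_1$. For $i\ne j$, the clopen set $E(fX_i)\cap E(X_j)$ has no maximal end. By Lemma~\ref{lem:ends}(3), it is a finite disjoint union of end sets of stable neighborhoods whose centers have types in $D_i\cap D_j$. To each of these sets assign a path from $i$ to $j$, of length less than $r$, in the graph of its type.

Move all the sets along their paths, one step per round. By Lemma~\ref{lem:ends}(2), all sets that use the same oriented edge in a round can be carried by a single move. After at most $r^3$ moves, we have $E(fX_i)=E(X_i)$ for all $i$.

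The numbers $\varphi_i(f)$ are now defined. They add up to zero, and they vanish when $x_i$ is planar. Using compact pieces and the graph of $\h$, at most $r^3$ further moves make them all zero.

Take an admissible $A$ containing $fK$ in its interior. For each $i$, the surfaces $A\cap fX_i$ and $A\cap X_i$ now have the same genus and contain the same circles of $\partial A$. Hence some $f'\in G_c$ agrees with $f$ on $K$, which means that $f\in G_cV=G_0$. We have used at most $2r^3$ moves, and $G_1$ has finite index in $G$. The lemma follows.
\end{proof}

\subsection{Proof of (d)$\Rightarrow$(a) in Theorem~\ref{thm:main}}
If Lemma~\ref{lem:divisible} applies to every $X_i$, then $G$ is controlled by Lemmas~\ref{lem:G0}, \ref{lem:transfer} and~\ref{lem:control}(3).

Otherwise, after renumbering, $x_1$ is planar and not perfect, and $D_1$ is not absorbed. By (C2), we have $g=0$ and $r\le2$. If $r=1$, then $K$ is a disc and $G=V$ is controlled.

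Suppose that $r=2$. Then $K$ is an annulus, $x_2$ is not perfect, and $D_2\subset D_1$. By (C1), the set $D_2=D_1\cap D_2$ is absorbed. As in the proof of Lemma~\ref{lem:divisible}, there is a summand $W$ of $X_2$ with $Q+W\cong W$ for every summand $Q$ of $X_2$. Let $\tau$ be a transfer of $W$ from $X_2$ to $X_1$.

Given $f\in G_1$, take a neighborhood $X'\subset X_2\cap fX_2$ of $x_2$. If it is small enough, both $X_2-X'$ and $X_2-f^{-1}X'$ contain a copy of $W$, and so both are homeomorphic to $W$. Hence, up to isotopy, $X'=v\tau X_2=fv'\tau X_2$ for some $v,v'\in V_2$. Since $K$ is an annulus, a class that preserves $X_2$ lies in $V$. Thus $f\in V\tau V\tau^{-1}V$, and $G$ is controlled by Lemma~\ref{lem:control}(3). \qed

\section{Groups without property (T)}\label{sec:negative}

Property (FH) passes to open subgroups of finite index, by inducing affine actions. It also forces every continuous function of conditionally negative type to be bounded \cite[Chapter 2]{BHV}. We use two kinds of such functions: the indicator of the complement of an open subgroup, and $f\mapsto|fU\sd U|$ for a set $U$ with open stabilizer and finite symmetric differences.

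\subsection{An illustrative example}
Let $\Sigma$ be a torus minus a convergent sequence of points and its limit $x$. Choose a disc that contains all these points, and lift it to the plane. A homeomorphism of $\Sigma$ has a unique lift fixing the chosen lift of $x$. This lift moves only finitely many punctures into or out of the lifted disc. Pushing punctures around the torus makes their number arbitrarily large, so (FH) fails. Here the punctures cannot be grouped into a piece $W$ with $W+W\cong W$. The next lemma extends this example.

\begin{lemma}\label{lem:commensurate}
Suppose that $G_1$ has (FH) and acts by homeomorphisms on a Hausdorff space $Y$, with an equivariant local homeomorphism $Y\to E(\Sigma)$. Give each point of $Y$ the type of its image. Let $U\subset Y$ be compact, open and $V$-invariant, and let $\cA$ be a set of types of ends such that:
\begin{enumerate}
\item for all $f\in G_1$, the points of $fU\sd U$ have their types in $\cA$;
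\item for all $t\in\cA$ and $m\in\N$, some $fU\sd U$ has at least $m$ points of type $t$.
\end{enumerate}
Then $\cA$ is absorbed.
\end{lemma}

\begin{proof}
For finite $B\subset\cA$, let $G_B$ consist of those $f$ for which every type occurring in $fU\sd U$ is $\preccurlyeq$ a member of $B$. This is a subgroup containing $V$. By Lemma~\ref{lem:ends}(3), there is an increasing sequence of finite sets $B_k$ with $G_1=\bigcup_kG_{B_k}$. The function $f\mapsto|\{k:f\notin G_{B_k}\}|$ is continuous and of conditionally negative type. It is therefore bounded, so $G_1=G_B$ for some $B$. By (2), $B$ dominates $\cA$. We keep only the maximal elements of $B$, and these are maximal in $\cA$.

Suppose that some $t\in B$ is not perfect. Then $t$ accumulates at no end whose type lies in $\cA$. So each compact set $fU\sd U$ has finitely many points of type $t$. Their number is a continuous function of $f$ of conditionally negative type, and it is unbounded by (2). This contradicts (FH).
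\end{proof}

\subsection{Proof of (c)$\Rightarrow$(d) in Theorem~\ref{thm:main}}
Assume that $G$, and hence $G_1$, has (FH).

\emph{Condition (C1).} Take $Y=E(\Sigma)$ and $U=E(X_I)$, and let $\cA=(D_I\cap D_{I^c})\setminus\{\h\}$. For $f\in G_1$, an end in $fU\sd U$ is not maximal, and its orbit meets both $U$ and its complement. So its type lies in $\cA$. Transfers give hypothesis (2) of Lemma~\ref{lem:commensurate}. Hence $\cA$ is absorbed.

It follows that $D_I\cap D_{I^c}$ is absorbed, unless it contains $\h$ while every type in $\cA$ is planar. In that case $G_1$ preserves the set of non-planar ends of $X_I$. Then $\varphi_I\colon G_1\to\Z$ is a continuous homomorphism, and it is non-zero on the transfer of a handle. This is impossible.

\emph{Condition (C2).} Let $x_i$ be planar with finite orbit. Let $O$ consist of $x_i$ and all ends whose types lie in $D_i$. This is an open $G_1$-invariant set of planar ends, so $\Sigma'=\Sigma\cup O$ is a surface. The conclusion of (C2) says precisely that $\Sigma'$ is simply connected. Assume that it is not. We show that $D_i$ is absorbed.

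Let $Y$ be the preimage of $O$ in the universal cover of $\Sigma'$, and fix a lift $\tilde x$ of $x_i$. A representative of $f\in G_1$ extends to $\Sigma'$ and has a unique lift fixing $\tilde x$. Isotopies of $\Sigma$ extend to isotopies of $\Sigma'$ that are constant on $O$. So we obtain an action of $G_1$ on $Y$.

The set $X_i\cup E(X_i)$ is a disc in $\Sigma'$. Let $U$ be the intersection of $Y$ with the lift of this disc that contains $\tilde x$. It is compact, open and $V$-invariant. The only lift of $x_i$ in $fU$ is $\tilde x$, so all types in $fU\sd U$ lie in $D_i$.

Given $t\in D_i$ and $m$, take a piece $Q\subset X_i$ away from $x_i$ with at least $m$ ends of type $t$. Push $Q$ around a loop that is essential in $\Sigma'$. The resulting class moves the lift of $E(Q)$ in $U$ to a different sheet. Lemma~\ref{lem:commensurate} now shows that $D_i$ is absorbed.

\emph{Condition (C3).} If $g<\infty$, filling in the ends with infinite orbit gives a continuous surjection $G_1\to\PMCG(\Sigma_{g,n})$. The countable group $\PMCG(\Sigma_{g,n})$ thus has (FH), and hence (T) \cite[Theorem 2.12.4]{BHV}. It has finite index in $\MCG(\Sigma_{g,n})$. \qed

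\section{Consequences and open questions}\label{sec:questions}

\subsection{Consequences}

\begin{corollary}
\begin{enumerate}
\item The mapping class group of the Loch Ness monster with finitely many punctures has property (T). That of Jacob's ladder does not.
\item The mapping class group of $\Sigma_{g,n}$ minus a Cantor set has property (T) if and only if $\MCG(\Sigma_{g,n})$ does.
\item If $\Sigma$ has finite genus and countably many ends, then $\MCG(\Sigma)$ has property (T) if and only if it has a dense conjugacy class.
\item If $\Sigma$ is stable and $\MCG(\Sigma)$ is coarsely bounded, then $\MCG(\Sigma)$ has property (T).
\end{enumerate}
\end{corollary}

\begin{proof}
For the first surface in (1), one $D_i$ is $\{\h\}$ and the others are empty, so (C1) and (C2) hold. For Jacob's ladder, $D_1\cap D_2=\{\h\}$. In (2), all the $D_i$ are empty.

In (3), the space of ends is $\omega^\alpha\cdot r+1$ with $\alpha\ge1$. The surface is stable, the $D_i$ are equal and non-empty, and no type is perfect. So (d) holds exactly when $r=1$ and $g=0$. By \cite{HHMRSV,LV}, this is also the condition for a dense conjugacy class.

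For (4), a coarsely bounded group has bounded orbits in every continuous isometric action, so it has (FH).
\end{proof}

\subsection{Questions}
Our classification uses the stability of all ends, whereas Theorem~\ref{thm:selfsimilar} needs only one stable end.

\begin{question}
Are (T) and (FH) equivalent for all big mapping class groups, including those of unstable surfaces?
\end{question}

The proof of Theorem~\ref{thm:piece} uses classes that permute ends, so it does not apply to most pure mapping class groups.

\begin{question}
Let $\Sigma$ be the Loch Ness monster minus an infinite closed discrete set. Does $\PMCG(\Sigma)$ have property (T)?
\end{question}

\end{document}
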